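\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\AG}{\operatorname{AG}(2,3)}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bfseries Freeness of Arrangements with Near-Regular, $k$-Regular\\
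and Sixth-Root-of-Unity Matroids\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Liang and Wang showed that the free arrangements with regular matroids come
from chordal graphs. We extend this classification, over every field, to all
matroids having no rank-three spike minor other than $P_7$. These include
the near-regular matroids, the $k$-regular matroids for all $k$, and the
sixth-root-of-unity matroids. A $k$-regular arrangement is free exactly when
its matroid is built from supersolvable matroids by direct sums and parallel
connections. In the whole class only one further building block occurs, the
ternary affine plane, and it is allowed exactly when the characteristic is
not three.

The proof uses no decomposition theorem for matroids. It rests on an
acyclicity theorem for the round flats of an arbitrary free arrangement.
\end{abstract}

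\section{Introduction}

Let $\A$ be a finite central arrangement over a field $\KK$, with matroid
$M$. When $M$ is regular, Liang and Wang \cite[Theorem 1.1]{LW} proved that
freeness of $\A$ is equivalent to supersolvability, to the existence of a
nice partition, and to $M$ being the cycle matroid of a chordal graph. Their
proof depends on Seymour's decomposition theorem.

There are several standard enlargements of the regular class. A matroid is
\emph{near-regular} if it is representable over all fields with at least
three elements, and \emph{sixth-root-of-unity} if it is representable over
$\FF_3$ and $\FF_4$ \cite{OVW}. It is \emph{$k$-regular} if it is
represented over $\mathbb Q(\alpha_1,\dots,\alpha_k)$ by a matrix whose
nonzero subdeterminants are products of integral powers of differences of
$0,1,\alpha_1,\dots,\alpha_k$ \cite{Semple}. The cases $k=0$ and $k=1$ are
the regular and near-regular matroids. One hypothesis covers all these
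classes.

A rank-three \emph{spike} consists of three coplanar three-point lines
through a point, its \emph{tip}. Its other three-point lines are its
\emph{transversals}. The spike whose transversals are two disjoint lines is
$P_7$. We call a matroid \emph{lean} if all its rank-three spike minors are
isomorphic to $P_7$. This excludes five seven-point planes, among them the
Fano matroid $F_7$ and the non-Fano matroid $F_7^-$. All the matroids above
are lean, as is every ternary matroid without an $F_7^-$-minor
(Lemma~\ref{lem:classes}).

The role of complete graphs is taken by the following matroids. Let $m\ge0$,
let $w,y_1,\dots,y_m$ be independent linear forms, and let
$N_1\supseteq\dots\supseteq N_m$ be finite sets of scalars with
$s_i=|N_i|\ge2$. The \emph{Ish matroid} $I(s_1,\dots,s_m)$ is represented by
\begin{equation}\label{eq:ish}
 w,\qquad y_i-aw\quad(a\in N_i),\qquad y_i-y_j\quad(i<j).
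\end{equation}
These forms define the cone over a nested Ish arrangement of Abe, Suyama and
Tsujie \cite{AST}, and $I(2,\dots,2)=M(K_{m+2})$. A \emph{simplicial
extension} of a matroid is its generalized parallel connection with
$I(s_1,\dots,s_m)$, $m\ge1$, along a flat $I(s_1,\dots,s_{m-1})$. For graphs
this means adding a simplicial vertex. A matroid is \emph{supersolvable over}
the ternary affine plane $\AG$ if a chain of modular flats of consecutive
ranks joins a flat isomorphic to $\AG$ to the ground set.

\begin{theorem}\label{thm:main}
Let $\A$ be a finite central arrangement over any field $\KK$, and assume
that its matroid $M$ is lean. Then these conditions are equivalent.
\begin{enumerate}
\item $\A$ is free.
\item $M$ is built by direct sums and parallel connections from matroids
that are supersolvable or, if $\chr\KK\ne3$, supersolvable over $\AG$.
\item $M$ is built by direct sums, parallel connections and simplicial
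extensions from single points and, if $\chr\KK\ne3$, copies of $\AG$.
\end{enumerate}
\end{theorem}

For regular matroids, (3) describes the chordal graphs, so we recover the
classification of free arrangements in \cite{LW}. For $3$-connected
$k$-regular matroids, freeness remains equivalent to supersolvability. The
theorem also classifies all free arrangements with ternary matroids in
characteristic two.

Besides \cite{LW}, the closest results concern arrangements given by
decorated graphs. Suyama and Tsujie \cite{ST} classified the free
$\psi$-graphical arrangements, which are subarrangements of \eqref{eq:ish}.
Liang \cite{Liang} classified the free signed-graphic arrangements, a class
that neither contains nor is contained in ours. That modular constructions
preserve freeness is known \cite{Tsujie}. The new part of
Theorem~\ref{thm:main} is that freeness forces such a construction.

Our argument is modelled on Dirac's decomposition of chordal graphs
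\cite{Dirac}. As in \cite{DO}, cliques are replaced by \emph{round} flats,
the nonempty flats that are not unions of two smaller flats. There are two
main steps.

\begin{theorem}\label{thm:round}
A round lean matroid of a free arrangement is an Ish matroid or $\AG$.
\end{theorem}

\begin{theorem}\label{thm:acyclic}
Let $M$ be the matroid of any free arrangement over $\KK$, and assume that
$M$ is connected of rank at least two. Then the poset of proper round flats
of $M$ is acyclic over $\KK$, unless $M$ is round and is spanned by the lines
of size at least three through a single point.
\end{theorem}

The ternary matroids without an $F_7^-$-minor form the largest minor-closed
ternary class for which Theorem~\ref{thm:main} holds. We do not classify the
remaining free ternary arrangements; see Remark~\ref{rem:sharp}.

After the notation of Section~\ref{sec:prelim},
Section~\ref{sec:small} treats small ranks and spanning cliques.
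Section~\ref{sec:sep} contains the algebra, including
Theorem~\ref{thm:acyclic}. Section~\ref{sec:legs} attaches a chordal graph to
each point. Theorems~\ref{thm:round} and~\ref{thm:main} are proved in
Section~\ref{sec:main}, and Section~\ref{sec:cons} gives corollaries and
examples.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Oxley} for matroids and to \cite{OT} for arrangements. The
ground set $E$ of $M$ consists of linear forms on a vector space $V$, taken
up to scalars, and $\sn X$ is the span of $X$. We identify a flat with the
restriction to it and with the corresponding localization. \emph{Lines} and
\emph{planes} are flats of rank two and three. A line is \emph{long} if it
has at least three points, a \emph{triangle} if it has exactly three, and
\emph{wide} if it has at least four. Minors are simplified.

A set $Z\subseteq E$ is \emph{skew} to a flat $T$ if $\sn Z\cap\sn T=0$. In
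that case contracting $Z$ \emph{adds} to $T$ the points of $\sn T$ that are
not in $T$ but are congruent modulo $\sn Z$ to elements of $E$. The flat $T$
is modular if and only if no such contraction adds a point. A hyperplane is
modular if and only if it meets every line.

The \emph{clique} on affinely independent forms $x_1,\dots,x_n$, $n\ge2$,
called its \emph{vertices}, is the set of their differences. We write
$[x,x',x'']$ for the line spanned by the differences of three vertices.

If two flats cover $E$, each round flat lies in one of them. A round flat is
spanned by the complement of any smaller flat. A flat is round if it has a
spanning clique or three distinct round hyperplanes. If $H$ is a modular
hyperplane, then $B=\cl(E\setminus H)$ is round, and so is $B\cap H$ when it
is nonempty. Indeed, scale a basis $c_1,\dots,c_k$ of $E\setminus H$ so that
its differences lie in $\sn H$. Then $0,c_1,\dots,c_k$ are the vertices of a
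clique in $E$.

\begin{definition}
The \emph{legs} at a point $e$ are the long lines through $e$, regarded as
points of $M/e$. Two legs are \emph{adjacent} if their plane contains an
element lying on neither. This defines a graph $\Gamma_e$. The point $e$
\emph{dominates} a flat spanned by $e$ and legs at $e$.
\end{definition}

Put $S=\operatorname{Sym}(V^*)$. For a flat $F$, let $D_F$ be the $S$-module
of derivations $\theta$ with $\theta(e)\in eS$ for all $e\in F$. The flat is
\emph{free} if $D_F$ is free, and its \emph{exponents} are the degrees of a
homogeneous basis. The Euler derivation is $\theta_0$. We use the following
facts, which hold over every field. In the first four, $\A$ is free.
\begin{enumerate}
\item[(A1)] Every flat is free \cite{OT}.
\item[(A2)] The exponents $e_i$ are the roots of the characteristic
polynomial \cite{OT}. Hence $\sum e_i=|E|$ and
$\sum e_i^2=|E|+\sum_L(|L|-1)(|L|-2)$, where $L$ runs over the lines. Also,
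the sorted exponents are termwise at least those of any free subarrangement,
because the derivation modules are nested and have equal rank.
\item[(A3)] The linear relations among the forms are generated by relations
supported on lines \cite{Yuz93,BT}.
\item[(A4)] If flats $F_1,F_2$ cover $E$ and $T=F_1\cap F_2$, then
$D_{F_1}+D_{F_2}=D_T$ and $\sn{F_1}\cap\sn{F_2}=\sn T$
\cite[Theorem 1.3(1) and its proof]{LW}.
\item[(A5)] An arrangement with a free modular hyperplane is free. This
follows from the addition theorem \cite[Theorem 4.51]{OT}.
\item[(A6)] A realization of $\AG$ is free if and only if $\chr\KK\ne3$
\cite[Section 4]{Z90}.
\end{enumerate}

\begin{lemma}\label{lem:classes}
Every $k$-regular matroid is lean. So is every ternary matroid without an
$F_7^-$-minor, and in particular every sixth-root-of-unity matroid.
\end{lemma}

\begin{proof}
Semple \cite{Semple} showed that each simple rank-three member of the
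minor-closed class of $k$-regular matroids is a restriction of $U_{3,k+3}$,
of $T_3^k=I(k+2,k+2)$, or of the matroid $S_{10}$ of the ten intersection
points of five general lines. In these, only the point $y_1-y_2$ of $T_3^k$
can lie on three long lines, and any three of them form $P_7$. A spike over
$\FF_3$ has two disjoint transversals or exactly three transversals, so it
is $P_7$ or $F_7^-$. Finally, $F_7^-$ is not representable in characteristic
two.
\end{proof}

A flat is \emph{Ish} if it has a presentation \eqref{eq:ish}. The point $w$
is then a \emph{pivot}. A \emph{brick} is an Ish flat or a flat isomorphic to
$\AG$. Bricks are round. In $\AG$ all lines are triangles, each point is on
four lines, no line is modular, and there is no $M(K_4)$-restriction.

Given a presentation of an Ish flat $B$, put $L_i=\cl(w,y_i)$, and let $B_Y$
be spanned by $w$ and the $L_i$ with $i\in Y$. If a plane contains a wide
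line $L$, its \emph{trace} on $L$ is the set of points of $L$ that lie on
another long line of the plane.

\begin{lemma}\label{lem:ish}
Let $B$ be an Ish flat with a fixed presentation.
\begin{enumerate}
\item Its round flats are the $B_Y$ and the cliques whose vertices are the
$y_i$ with $i\in Y$ and at most one $aw$ with $a\in\bigcap_{i\in Y}N_i$.
Thus every wide line is some $L_i$, and the pivot is unique if there are two
wide lines. On a wide line, the traces of the round planes are nested,
contain $w$, and have at least three points.
\item The legs at $w$ are the $L_i$. Those at $y_i-aw$ are $L_i$ and the
$[y_i,y_j,aw]$ with $a\in N_j$. Those at $y_i-y_j$ are the $[y_i,y_j,y_k]$
and the $[y_i,y_j,aw]$ with $a\in N_i\cap N_j$. The only nonadjacent pairs
are $[y_i,y_j,y_k]$, $[y_i,y_j,aw]$ with $a\notin N_k$. Hence no $\Gamma_e$
has an induced four-cycle, and a dominating point has pairwise adjacent legs
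that span $B$.
\item If $m=2$, the long lines are $L_1$, $L_2$ and $s_2$ triangles through
the \emph{apex} $y_1-y_2$, and any two meet. The only points not on two long
lines are the $y_1-aw$ with $a\notin N_2$. The $M(K_4)$-restrictions are the
cliques on $y_1,y_2,aw,bw$ with $a,b\in N_2$. Any two triangles lie in one of
them, and its other two lines are the only long lines meeting the two
triangles at distinct points.
\item If $B$ has a wide line, each modular round flat of rank at least two is
some $B_Y$ with $N_k\subseteq N_i$ for all $i\in Y$ and $k\notin Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A flat containing $w$ is a direct sum of some $B_Y$ and cliques. A flat
avoiding $w$ is graphic, and each of its components uses at most one vertex
$aw$. A round simple graphic matroid is complete. This gives (1), from which
(2) and (3) are read off.

For (4), let $R$ be a clique flat of rank at least two that avoids $w$.
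Choose distinct $a,b,c\in N_1$ with $b\in N_m$, where $aw$ is a vertex of $R$
if $R$ has such a vertex, and $a\in N_m$ otherwise. Join those of
$y_1,aw,bw$ that are not vertices of $R$, by elements of $B$, to distinct
vertices of $R$ outside this triple. Contracting these elements adds the
image of $y_1-cw$ to $R$, so $R$ is not modular. If $R=B_Y$ and
$c\in N_k\setminus N_i$ with $i\in Y$, $k\notin Y$, then contracting
$y_k-y_i$ adds $y_i-cw$.
\end{proof}

\section{Flats of small rank and spanning cliques}\label{sec:small}

Studying the long lines through a point by means of spike minors is a
standard method in extremal matroid theory; compare \cite{OVW,Semple} for the
next lemma.

\begin{lemma}\label{lem:lean}
Let $M$ be lean and let $w\in E$.
\begin{enumerate}
\item Three coplanar legs at $w$ are all triangles.
\item The legs at $w$ contain no circuit of $M/w$ of size at least four. So
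each connected component of the set of legs is a single leg or a
\emph{fan}, consisting of at least three coplanar legs.
\item Suppose that $z\in E$ is in the span of $k$ independent legs but of no
proper subset of them. Then $k\le3$. If $k=3$, the legs are triangles
$\{w,a_i,b_i\}$ that can be labelled so that $\{z,a_1,a_2,a_3\}$ and
$\{z,b_1,b_2,b_3\}$ are circuits.
\item Every element in the span of a clique with $n\ge5$ vertices lies on
some line $[x_i,x_j,x_k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose points $a,a'$ and $b,b'$ on two of the legs, and suppose that the
third contains $c,c',c''$, all different from $w$. In $P_7$ every point
other than the tip is on a transversal. So each of $c,c',c''$ is on a line
joining $\{a,a'\}$ to $\{b,b'\}$. Two of these lines share $a$ or $a'$, which
gives a spike with intersecting transversals.

(2) By contraction we may assume that the circuit has four legs. Let them
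contain $u_i+s_iw$ and $u_i+t_iw$, where $s_i\ne t_i$ and $\sum u_i=0$.
Contracting $u_4+sw$, for $s\in\{s_4,t_4\}$, leaves a spike with two
complementary transversals. Hence $2s+\sum_{i\le3}(s_i+t_i)=0$ for both
values of $s$, and $\chr\KK=2$. By symmetry any three of the nonzero scalars
$s_i+t_i$ have sum zero. They are then equal, and so zero, a contradiction.
The last assertion holds because a simple connected matroid of rank at least
three has a circuit of size at least four.

(3) For $k\ge3$ the legs form a circuit after $z$ is contracted. Apply (1),
(2) and the definition of $P_7$.

(4) Let $p=\sum c_ix_i$, with $\sum c_i=0$, have $s$ nonzero coefficients.
Apply (3) to the clique together with $p$, at the point $x_i-x_j$. At most
three $c_k$ with $k\ne i,j$ are nonzero. If exactly three are, the two
circuits show that $c_i=c_j=-\sum_{k\in J}c_k$ for a subset $J$ of these
three indices. This excludes $s\ge6$. It excludes $s=4$ on taking
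$c_i\ne0=c_j$. For $s=5$ we may take all nonzero coefficients equal to $1$.
Then $5=0$ and $1+|J|=0$ in $\KK$ with $|J|\le3$, which is impossible.
\end{proof}

For the rest of this section $M$ is free and lean.

\begin{proposition}\label{prop:planes}
Every plane $P$ is a union of two intersecting lines, an Ish plane, or $\AG$.
In the first two cases every longest line is modular in $P$.
\end{proposition}

\begin{proof}
The last assertion follows by inspection. For the first, use induction on
$n=|P|$. Let $L$ be a longest line, with $l$ points.

Suppose that $L$ is modular. Four points of $P\setminus L$ in general
position would give a spike, with one of them as tip, having a transversal
in $L$ and no complementary transversal. So $P\setminus L$ is collinear, or
consists of at least two collinear points and one further point $z$. In the
first case $P$ is a union of two intersecting lines. In the second, $z$
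projects the collinear points into $L$, and $P$ is Ish.

Suppose that $L$ is not modular, and let the exponents be $1\le e_2\le e_3$.
Evaluating the reduced characteristic polynomial at $l-1$ gives
\[
 (l-1-e_2)(l-1-e_3)=\sum_{L'\cap L=\varnothing}(|L'|-1)>0 .
\]
Since $e_3\ge l-1$ by (A2), we get $e_2\ge l$ and $n\ge2l+1$.

We use a dichotomy of Abe \cite{Abe}. For $e\in P$ put
$\rho(e)=1+\sum_{L'\ni e}(|L'|-2)$. The multirestriction to $e$, in which
$L'$ has multiplicity $|L'|-1$, is free with exponents $e_2,e_3$ \cite{Z89}.
The smallest multiple of the Euler derivation in its module has degree
$\rho(e)$ and is not a nonconstant multiple of another element. Hence
$\rho(e)\in\{e_2,e_3\}$ or $\rho(e)>e_3$. In the first case $P\setminus e$ is
free by the deletion theorem, because $e$ lies on $n-\rho(e)$ lines. If
$l=2$, then $\rho(e)=1<e_2$, which is impossible.

Let $l=3$, and let $t$ be the number of triangles. By (A2) and by counting
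incidences,
\[
 4t\ge(n-1)(n-3),\qquad 3t\le n\lfloor(n-1)/2\rfloor .
\]
As $n\ge7$, either $n=7$ and $t\ge6$, or $n=9$ and $t=12$. The first gives a
spike with at least three transversals. The second gives the Steiner triple
system $\AG$.

Let $l\ge4$. Suppose that $P\setminus e$ is free for some $e\in L$. It has at
least $2l$ points and no line with more than $l$ points, so by induction it
is $\AG$ or $I(l-1,l-1)$. In both cases the long line $L\setminus e$, of size
$l-1$, has a point on three long lines. This contradicts
Lemma~\ref{lem:lean}(1). Therefore $\rho(e)>e_3$ for all $e\in L$. By the
same lemma, each $e\in L$ is on exactly one other long line, which has at
least $s=e_3-l+4\ge4$ points, and no point is on three of these lines. Thus
\[
 l+\tfrac12\,l(s-1)\le n\le2e_3+1=2l+2s-7 .
\]
This says $(l-4)(s-3)\le-2$, which is false.
\end{proof}

In particular, two legs are adjacent exactly when their plane is a brick.

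Call an element a \emph{connector} of two triangles through $w$ if it
completes them to $M(K_4)$. There is at most one, since two would give $F_7$
or $F_7^-$.

\begin{lemma}\label{lem:cycle}
Let $L_1,\dots,L_k$, $k\ge3$, be independent legs at $w$, all triangles.
Suppose that $\cl(L_i,L_{i+1})$ is Ish for $i<k$ and that $L_k$ is adjacent to
$L_1$. Then we can write $L_i=\{w,y_i,y_i-w\}$ so that $y_i-y_{i+1}\in E$ for
all $i$ modulo $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ish}(3), $L_i$ and $L_{i+1}$ have a connector for $i<k$.
Choose the $y_i$ successively so that it is $y_i-y_{i+1}$. If
$y_1-y_k\notin E$, then contracting all connectors but one adds this point
to $P=\cl(L_1,L_k)$. For $P=\AG$ this makes a line wide, contrary to
Lemma~\ref{lem:lean}(1). For an Ish plane it gives a second connector.
\end{proof}

\begin{lemma}\label{lem:clique}
If $M$ has a spanning clique, then $M$ is Ish.
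\end{lemma}

\begin{proof}
By Proposition~\ref{prop:planes} we may assume that there are $n\ge5$
vertices. By Lemma~\ref{lem:lean}(4), every element outside the clique is on
a wide line $[x_i,x_j,x_k]$.

Any two of the corresponding triples share two vertices. Otherwise, after
contracting an edge if they are disjoint, we have wide lines $[x_1,x_2,x_3]$
and $[x_3,x_4,x_5]$. Contract a point of the first that is outside the
clique. The three legs $[x_i,x_4,x_5]$, $i\le3$, become coplanar, contrary to
Lemma~\ref{lem:lean}(1).

Three of the triples cannot lie in a set of four vertices, since a plane has
at most two wide lines. Hence all the triples contain a common pair.
Translate this pair to $0,w$ and call the other vertices $y_i$. Then $E$ has
the form \eqref{eq:ish}. The sets $N_i$ are nested because a longest line of
$\cl(w,y_i,y_j)$ is modular in that plane.
\end{proof}

\begin{lemma}\label{lem:four}
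Suppose that $M$ is round of rank four, and that some point has three
independent legs, one of them wide. Then $M$ is Ish.
\end{lemma}

\begin{proof}
Choose the point $w$ and the legs, with $|L_1|\ge|L_2|\ge|L_3|$, so that as
many as possible are wide. Put $P_{ij}=\cl(L_i,L_j)$ and
$Z_{ij}=P_{ij}\setminus(L_i\cup L_j)$. The three planes cover $E$ by
Lemma~\ref{lem:lean}(3), so each $Z_{ij}$ is nonempty by roundness. None of
the planes contains a third leg, by Lemma~\ref{lem:lean}(1); for $P_{23}$,
first contract a point of $Z_{12}$. So they are Ish planes. By
Lemma~\ref{lem:ish}(3), either $|Z_{ij}|=1$, or
$Z_{ij}=\Lambda\setminus(L_i\cup L_j)$ for a wide line $\Lambda$ meeting both
legs, at least one of which is a triangle.

\emph{Case 1: such a line $\Lambda$ meets a wide leg $L_i$, at $w'$.}
Then $L_j=\{w,x,z\}$, where $x\in\Lambda$ and the apex $z$ is on at least
three long lines of $P_{ij}$. Let $k$ be the third index. Contracting a point
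of $Z_{jk}$ projects $P_{ik}$ into $\sn{P_{ij}}$, fixing $L_i$. By
Lemma~\ref{lem:lean}(1) at $z$, the image of $L_k$ is $L_j$, so $L_k$ is a
triangle. The point of $L_k$ sent to $x$ is on another long line of
$P_{ik}$. By the same lemma at $x$, that line is sent into $\sn\Lambda$, so it
contains $w'$. Now $w'$ has three independent legs with two wide, contrary to
the choice of $w$.

\emph{Case 2: such a line $\Lambda$ exists, but Case 1 does not occur.}
Then $\Lambda\subseteq P_{23}$, the legs $L_2,L_3$ are triangles, and
$|Z_{12}|=|Z_{13}|=1$. Put $|L_1|=s+1$ and $|\Lambda|=t+1$, so that
$|E|=s+t+6$. The long lines in the three planes are $L_1$, $\Lambda$ and
seven triangles. Any other long line has one point in each $Z_{ij}$, so there
is at most one. By (A2), after removing one exponent $1$, the other three
have sum $s+t+5$, and the sum of their squares is at most $s^2+t^2+21$. The
subarrangement $L_1\cup\Lambda$ has exponents $1,1,s,t$. So the three
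exponents are $s+i$, $t+j$, $5-h$, with $i,j\ge0$ and $h=i+j$. Since
$s,t\ge3$, the sum of their squares is at least
\[
 s^2+t^2+7h+(5-h)^2\ge s^2+t^2+23,
\]
a contradiction.

\emph{Case 3: each $Z_{ij}$ is a single point $z_{ij}$.}
For $i<j$, the point $z_{ij}$ projects $L_j$ into $L_i$, by
Proposition~\ref{prop:planes}. If the $z_{ij}$ are collinear, we can write
$z_{ij}=y_i-y_j$ with $y_i\in\sn{L_i}$, and $M$ is Ish. Otherwise contract
$z_{12}$ and take distinct $a,b\in L_3\setminus w$. Either $a,z_{13},z_{23}$
become collinear, or $a$ is the tip of a spike with a transversal in $L_1$,
and then $b,z_{13},z_{23}$ are collinear. So in $M$ the plane spanned by the
$z_{ij}$ contains $a$ or $b$, and it does not contain $w$. It therefore
consists of the $z_{ij}$ and one point of each leg. This is the rank-three
whirl, which Proposition~\ref{prop:planes} excludes.
\end{proof}

\section{Separations and round flats of free arrangements}\label{sec:sep}

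In this section $\A$ is any free arrangement. For a set $T$ of forms, let
$\bar D(T)$ be its derivation module over $S_T=\operatorname{Sym}\sn T$, and
let $G(T)=\bar D(T)\otimes_{S_T}\KK$ be its space of minimal generators.

\begin{lemma}\label{lem:cover}
Let flats $F_1,F_2$ cover $E$, and put $T=F_1\cap F_2$. Let $Z_i\subseteq F_i$
be skew to $T$, and let $T_i$ consist of $T$ and some points added by
contracting $Z_i$ in $F_i$. Then $T_1\cup T_2$ is a minor of $M$, and the
images of $\bar D(T_1)$ and $\bar D(T_2)$ span $G(T)$.
\end{lemma}

\begin{proof}
By (A4), $Z_1\cup Z_2$ is skew to $T$, which gives the first assertion.
Restricting derivations to $S_T$ maps $D_T$ onto $S\otimes_{S_T}\bar D(T)$,
and hence onto $G(T)$. By (A4) the images of $D_{F_1}$ and $D_{F_2}$ span
$G(T)$. Let $\pi\colon S\to S_T$ be induced by a linear retraction onto
$\sn T$ that kills $Z_i$. For $\theta\in D_{F_i}$, the derivation
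$\pi\theta|_{S_T}$ has the same class as $\theta$. If $p\in T_i$ is congruent
to $e\in F_i$, then $\theta(p)$ is in the ideal $(e,Z_i)$, so
$\pi\theta(p)\in pS_T$. Thus $\pi\theta|_{S_T}\in\bar D(T_i)$.
\end{proof}

\begin{lemma}\label{lem:smallsep}
Keep the notation of Lemma~\ref{lem:cover}.
\begin{enumerate}
\item If $T$ is a line, then it is modular in $F_1$ or in $F_2$.
\item If $M$ is lean and $T$ is the union of two legs $L,L'$ at a point $w$,
then $T_1$ and $T_2$ cannot both have a point outside $\sn L\cup\sn{L'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A line with $n$ points has exponents $1,n-1$. So if $T_i\ne T$, the image
of $\bar D(T_i)$ is spanned by $\theta_0$, whereas $\dim G(T)=2$.

(2) Suppose that $T_i=T\cup p_i$ for such points $p_i$, and that
$|L|\le|L'|$. Take coordinates $w,y,y'$ with $y\in L$ and $y'\in L'$. Let
$f,f'$ be the products of the forms in $L\setminus w$ and $L'\setminus w$.
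Then $\theta_0,f\partial_y,f'\partial_{y'}$ is a basis of $\bar D(T)$. Write
$p_i=y+\lambda_iy'+\mu_iw$, with $\lambda_i\ne0$. The module $\bar D(T_i)$ is
generated by $\theta_0$ and the homogeneous derivations
$gf\partial_y+g'f'\partial_{y'}$ with
\[
 gf+\lambda_ig'f'\equiv0\pmod{p_i}.
\]
By Lemma~\ref{lem:cover}, for some $i$ there is a solution with $g=1$. This
forces $|L|=|L'|$. For each $i$ the constant solutions now form a space of
dimension at most one, which is nonzero only if $p_i$ projects $L$ onto $L'$.
Hence both points do so, and $p_1\ne p_2$. Some point of $L$ has different
images under the two projections, so it is on three long lines of
$T_1\cup T_2$. By Lemma~\ref{lem:lean}(1), $L$ and $L'$ are triangles. They
have two connectors, a contradiction.
\end{proof}

We next use Yuzvinsky's cohomology of the modules $D_F$ on the lattice of
flats \cite{Yuz91}; related complexes appear in \cite{BT,DiP}. For a set
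$\QQ$ of flats put
\[
 C^j(\QQ)=\prod_{F_0<\dots<F_j\text{ in }\QQ}D_{F_0}.
\]
The simplicial coboundary makes this a complex, because
$D_{F_1}\subseteq D_{F_0}$. Let $\mathcal L$ be the lattice of all flats, and
let $K(F)$ be the kernel of $C(\mathcal L_{\le F})\to C(\mathcal L_{<F})$. In
the next proof, the vanishing below the top degree is essentially
Yuzvinsky's. We need the additional information in the top degree.

\begin{lemma}\label{lem:top}
If $F$ is a nonempty flat and $K(F)$ is not exact, then $F$ is round and is
dominated by a point.
\end{lemma}

\begin{proof}
We may assume that $r=\rk F\ge2$. The complex $K(F)$ consists of free modules
in degrees $0,\dots,r$. Let $\mathfrak p$ be a prime of height less than $r$.
Then $H=F\cap\mathfrak p$ is a proper flat of $F$, and
$(D_X)_{\mathfrak p}=(D_{X\cap H})_{\mathfrak p}$ for $X\le F$. The prism
operator of the retraction $X\mapsto X\cap H$ therefore shows that both
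$C(\mathcal L_{\le F})_{\mathfrak p}$ and $C(\mathcal L_{<F})_{\mathfrak p}$
restrict to $C(\mathcal L_{\le H})_{\mathfrak p}$ by homotopy equivalences.
So $K(F)_{\mathfrak p}$ is exact. By the acyclicity lemma \cite{PS}, a finite
free complex in degrees $0,\dots,r$ with this property has cohomology only in
degree $r$.

The module $K^r(F)$ is generated by constant vector fields. Hence some
nonzero functional on its part of polynomial degree zero kills the
coboundaries. Such a functional assigns a form $\gamma\in V^*$ to each
maximal chain $\varnothing<F_1<\dots<F_r=F$. The conditions are that
$\gamma\in\sn{F_1}$, and that the sum of $\gamma$ is zero when any one $F_j$,
$1\le j<r$, varies. Call a chain \emph{active} if $\gamma\ne0$. An active
chain can be changed in any one of these positions to another active chain.
In the first position there are at least two such changes, since two
distinct points are independent.

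We show by induction that each $F_j$ in an active chain is round and is
dominated by $F_1$. The line $F_2$ is long, so let $j\ge3$. Changing position
$j-1$ gives a second hyperplane $F'_{j-1}$ of $F_j$. Both are dominated by
$F_1$, and so is $F_j$. Changing position $j-2$ of the original chain, and
then position $j-1$, gives a third hyperplane. It differs from $F'_{j-1}$
because $F_{j-1}\cap F'_{j-1}=F_{j-2}$. All three are round, so $F_j$ is
round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Let $\PP$ be the poset of proper round flats, and assume that $M$ is not both
round and dominated by a point. Since $\mathcal L$ has a greatest element,
the only cohomology of $C(\mathcal L)$ is $D_E$, in degree zero. Remove $E$
and all nonempty flats that are not round, in order of decreasing rank. When
$F$ is removed from the current set $\QQ$, the kernel of
$C(\QQ)\to C(\QQ\setminus\{F\})$ is, up to a shift, the tensor product of
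$K(F)$ with the reduced cochain complex of $\QQ_{>F}$. It is exact by
Lemma~\ref{lem:top}. Hence
\[
 0\longrightarrow D_E\longrightarrow C^0(\PP\cup\{\varnothing\})
 \longrightarrow C^1(\PP\cup\{\varnothing\})\longrightarrow\cdots
\]
is a bounded exact complex of free modules, and it stays exact after
tensoring with $\KK$.

Take the part of polynomial degree one. For $F=\varnothing$ we have
$(D_F\otimes\KK)_1=0$. If $F$ is nonempty and connected, a linear derivation
in $D_F$ acts on $\sn F$ as a scalar, so $(D_F\otimes\KK)_1=\KK\theta_0$. The
result is the reduced cochain complex of $\PP$, which is therefore exact.
\end{proof}

\section{The graph of legs at a point}\label{sec:legs}

Throughout this section $M$ is free and lean, and all legs are at a fixed
point $w$.

\begin{lemma}\label{lem:flag}
A nonempty set of pairwise adjacent legs spans a brick.
\end{lemma}

\begin{proof}
We may assume that the legs $L_1,\dots,L_k$ are independent and that $k\ge3$.
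By Lemma~\ref{lem:clique} it suffices to find a spanning clique.

Suppose that all are triangles. Since fans are disjoint, at most one of the
planes spanned by pairs from three of the legs is $\AG$. By
Lemma~\ref{lem:cycle}, the three pairs have collinear connectors. Write
$L_j=\{w,y_j,y_j-w\}$, with $y_1-y_j$ the connector of $L_1$ and $L_j$. Then
$0,w,y_1,\dots,y_k$ are the vertices of a clique in $E$.

Suppose that $L_1$ is wide. Each $\cl(L_1,L_i,L_j)$ contains three round
planes, so it is Ish by Lemma~\ref{lem:four}. The traces on $L_1$ of the
planes $P_j=\cl(L_1,L_j)$ are therefore nested. Choose an $M(K_4)$ in a plane
with smallest trace, and let $\tau$ be its three points on $L_1$. By
Lemma~\ref{lem:ish}(3), each $P_j$ has an $M(K_4)$ containing $\tau$. In a
presentation of $\cl(L_1,L_i,L_j)$, the two of them in $P_i$ and $P_j$ use
the same vertices $aw,bw$, so they extend to an $M(K_5)$. Thus the three
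vertices of $\tau$ and one new vertex for each $P_j$ give a spanning clique.
\end{proof}

\begin{lemma}\label{lem:span}
Every element $z$ in the span of the legs is in the span of pairwise
adjacent legs.
\end{lemma}

\begin{proof}
Take as few legs as possible whose span contains $z$. The claim is clear for
one or two legs. Otherwise Lemma~\ref{lem:lean}(3) gives three triangles
$L_i=\{w,a_i,b_i\}$ and two circuits. The plane $A=\cl(a_1,a_2,a_3)$ contains
a four-element circuit. By Proposition~\ref{prop:planes}, two of the $a_i$
then span a long line, say $a_1$ and $a_2$. So $T=\cl(L_1,L_2)$ is a brick.
The line $\cl(b_1,b_2)$ is also long, by Lemma~\ref{lem:ish}(3) or because
$T=\AG$.

The spans of $\{z,a_3\}$ and $\{z,b_3\}$ meet $\sn T$ in two distinct points
collinear with $w$. If both were elements, $z$ would be in the span of two
legs. By symmetry assume that the first is not an element. Then the long line
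$L=\cl(a_1,a_2)$ is not modular in $A$. If $A=\AG$, the three legs are
pairwise adjacent. Otherwise $A$ is Ish and has a line $\Lambda$ longer than
$L$.

The flat $F=\cl(L_1,L_2,L_3)$ is round, because its round planes $T$ and $A$
both miss $b_3$. Let $e=a_1$ if $L$ is wide, and let $e$ be the common point
of $L$ and $\Lambda$ otherwise. Then $e$ is on $L$, on another long line of
$T$, and on another long line of $A$, and one of these can be taken wide. By
Lemma~\ref{lem:four}, $F$ is Ish. Since $w$ dominates $F$,
Lemma~\ref{lem:ish}(2) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:chordal}
The graph $\Gamma_w$ is chordal.
\end{lemma}

\begin{proof}
Let $L_1,\dots,L_k$ be an induced cycle with $k\ge4$. It has at most two legs
in each fan, so its legs are independent. Replace $M$ by their span. For $i$
modulo $k$, choose $z_i\in\cl(L_i,L_{i+1})$ on neither leg.

Suppose that there are no other legs. By Lemma~\ref{lem:span}, the flats
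$\cl(L_1,L_2,L_3)$ and $\cl(L_3,\dots,L_k,L_1)$ cover $E$. They meet in
$L_1\cup L_3$. Contracting $z_1$ in the first, or $z_3,\dots,z_{k-1}$ in the
second, adds a point outside $\sn{L_1}\cup\sn{L_3}$. This contradicts
Lemma~\ref{lem:smallsep}(2).

So two consecutive legs, say $L_1,L_2$, belong to a fan. Contracting
$z_2,\dots,z_{j-1}$ moves $L_j$ into $\sn{L_2}$. By
Lemma~\ref{lem:lean}(1) and (2), every $L_j$ is therefore a triangle and
there is no second fan. By Lemma~\ref{lem:cycle}, applied to
$L_2,\dots,L_k,L_1$, we may take $z_i=y_i-y_{i+1}$ for all $i$. Let
$F=\cl(z_1,\dots,z_k)$. By Lemma~\ref{lem:span}, an element involves at most
two of $y_3,\dots,y_k$, and two only if they are consecutive.

Let $k\ge5$. Then $F$ is covered by $\cl(z_1,z_2,z_3)$ and
$\cl(z_4,\dots,z_k,z_1)$. By (A4) these meet in a line spanning
$\sn{y_1-y_2,\,y_2-y_4}$. Contracting $z_2$ adds $y_2-y_4$ to it, and
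contracting $z_5,\dots,z_k$ adds $y_1-y_4$. This contradicts
Lemma~\ref{lem:smallsep}(1).

Let $k=4$. At most one leg of the fan is adjacent to both $L_3$ and $L_4$.
Otherwise $M$ would be Ish by Lemma~\ref{lem:flag}, contrary to
Lemma~\ref{lem:ish}(2). Such a leg is neither $L_1$ nor $L_2$, and no element
involves all four $y_i$, by Lemma~\ref{lem:lean}(3). Hence $z_3$ is the only
element of $F$ involving both $y_3$ and $y_4$, and
\[
 F=\cl(z_1,z_2)\cup\cl(z_1,z_4)\cup\{z_3\}.
\]
This plane is not $\AG$, and one of the two displayed lines is a longest
line. Neither is modular, since $y_1-y_3$ and $y_2-y_4$ are not elements.
This contradicts Proposition~\ref{prop:planes}.
\end{proof}

\begin{corollary}\label{cor:dominated}
If $M$ is round and $w$ dominates $M$, then $M$ is a brick.
\end{corollary}

\begin{proof}
Assume that $\rk M\ge2$. By Lemma~\ref{lem:span} there is a minimal set $X$ of
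legs such that the spans of the pairwise adjacent subsets of $X$ cover $E$.
The chordal graph on $X$ has a simplicial vertex $L$ \cite{Dirac}. Let
$\sigma$ consist of $L$ and its neighbors in $X$. Then
$E=\cl(\sigma)\cup\cl(X\setminus\{L\})$. If $X\setminus\{L\}$ spans $M$, then
$L$ is in the span of two members of its fan that lie in $X$. These belong to
$\sigma$, so $L$ could be removed from $X$. By roundness $\sigma$ therefore
spans $M$, and Lemma~\ref{lem:flag} applies.
\end{proof}

\section{Freeness of arrangements with lean matroids}\label{sec:main}

Until the proof of Theorem~\ref{thm:main}, $M$ is free and lean, and $\PP$ is
its poset of proper round flats.

\begin{lemma}\label{lem:links}
Suppose that all members of $\PP$ are bricks and that $M$ is not. For
$R\in\PP$, each connected component $\UU$ of $\PP_{>R}$ is contractible.
\end{lemma}

\begin{proof}
The flat $R$ is Ish, since no brick properly contains $\AG$. We first find
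$e\in R$ with the following property.
\begin{quote}
$(*)$ Each $B\in\UU$ has a leg at $e$ that is not contained in $R$ and is
adjacent to all other legs at $e$ in $B$.
\end{quote}
This is automatic for $B=\AG$, so we consider Ish flats $B$ and use
Lemma~\ref{lem:ish}(2).

Suppose that $R$ is not a wide line, and let $e$ be a pivot of $R$. Fix a
presentation of $B$, with pivot $w$. If $w\notin R$, take the leg $L_i$ when
$e=y_i-aw$, and a suitable $[y_i,y_j,aw]$ with $a\in N_m$ when $e=y_i-y_j$. If
$w\in R$, then $R=B_Y$. When $e\ne w$, the flat $R$ has at most one wide line,
so $N_h=N_m$ has two elements for some $h\in Y$. Since $e$ dominates $R$ and
lies on its wide lines, either $e=y_i-aw$ with $a\in N_m$, or $e=y_i-y_j$
with $N_i=N_j=N_m$. In these cases, and when $e=w$, the legs at $e$ in $B$
are pairwise adjacent and span $B$.

Suppose that $R$ is a wide line. It suffices to find $e$ in the trace of
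every plane of $\UU$. Any two of these planes are joined by a sequence of
planes in which consecutive ones lie in a common brick, and so have nested
traces. If all traces have three points, they coincide. A plane with a larger
trace has two wide lines and a unique pivot. We claim that all these pivots
are equal; their common value then lies in every trace.

It is enough to compare two such planes $P,P'$, with pivots $w,w'$, joined by
a sequence whose inner traces have three points. Then $w'$ is in the trace of
$P$. By roundness, $P\setminus R$ and $P'\setminus R$ lie in one component of
$M/R$. Take a circuit of $M/R$ through both and contract its other elements.
This projects $P'$ into $\sn P$, fixing $R$. By Lemma~\ref{lem:lean}(1), the
second long lines through $w'$ in $P$ and $P'$ are identified. If $w'\ne w$,
the one in $P'$ is wide, while the one in $P$ contains the apex, which is on
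at least three long lines. This contradicts the same lemma and proves $(*)$.

Let $\Gamma$ be the subgraph of $\Gamma_e$ induced on the legs that are not in
$R$ and are adjacent to all legs at $e$ in $R$. The legs at $e$ in $R$ are
pairwise adjacent, and together with $e$ they span $R$. So by
Lemma~\ref{lem:flag}, $\tau\mapsto\cl(R\cup\tau)$ maps the poset of nonempty
complete subgraphs of $\Gamma$ to $\PP_{>R}$. For $B\in\UU$, the part of
$\Gamma$ in $B$ has a vertex adjacent to all the others, so the preimage of
$\UU_{\le B}$ is contractible. By Quillen's fiber lemma \cite{Quillen}, $\UU$
is homotopy equivalent to its preimage, which is a component of the clique
complex of $\Gamma$. This is contractible because $\Gamma$ is chordal.
\end{proof}

\begin{proposition}\label{prop:split}
Suppose that $M$ is connected and nonempty, that all members of $\PP$ are
bricks, and that $M$ is not. Then there is a brick $R$ such that $M/R$ has
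components $C_1,\dots,C_t$ with $t\ge2$, and each flat $R\cup C_i$ contains a
brick covering $R$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:dominated} and Theorem~\ref{thm:acyclic}, $\PP$ is
acyclic over $\KK$. Let $\UU\subseteq\PP$ be closed upwards, and let $R$ be
maximal outside $\UU$. Adding $R$ attaches a cone over $\PP_{>R}$. By
Lemma~\ref{lem:links}, the Mayer--Vietoris sequence gives, for
$\PP_{>R}\ne\varnothing$,
\begin{equation}\label{eq:mv}
 0\to H_1(\UU)\to H_1(\UU\cup\{R\})\to\tilde H_0(\PP_{>R})\to\tilde H_0(\UU).
\end{equation}
Adding elements one at a time embeds $H_1(\UU)$ in $H_1(\PP)=0$. So $H_1$
vanishes on every upward closed subset, and the last map in \eqref{eq:mv} is
always injective.

The connected poset $\PP$ has no greatest element, so some element lies below
two maximal elements. For a maximal such element $R$, the poset $\PP_{>R}$
has at least two components. Now choose $R$ minimal with the latter property,
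and put $\UU=\{B\in\PP:B\not\subseteq R\}$. By \eqref{eq:mv}, $\UU$ is
disconnected. By minimality, adding the elements below $R$ to
$\UU\cup\{R\}$ does not change the number of components. Hence
$\UU\cup\{R\}$ is connected, and each component of $\UU$ contains a brick
above $R$. By Lemma~\ref{lem:ish}(1), or directly for $\AG$, it contains one
that covers $R$.

Let $C_1,\dots,C_t$ be the sets of points in the components of $\UU$. Every
long line lies in some $R\cup C_i$. By (A3), $M/R$ is the direct sum of the
$C_i$. For a round flat $B$, the set $B\setminus R$ lies in one component of
$M/R$, so each $C_i$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We show that a round $M$ is a brick. In a counterexample of smallest rank,
Proposition~\ref{prop:split} applies. Then the proper flats $R\cup C_1$ and
$E\setminus C_1$ cover $E$, contrary to roundness.
\end{proof}

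It remains to show that the separation is modular, and then to reduce it to a
simplicial extension.

\begin{lemma}\label{lem:modular}
In Proposition~\ref{prop:split}, $R$ is modular in $R\cup C_1$ or in
$R\cup C_2$.
\end{lemma}

\begin{proof}
Work in the flat $R\cup C_1\cup C_2$. Points are modular, and
Lemma~\ref{lem:smallsep}(1) deals with lines, so let $\rk R\ge3$. Let
$F=R\cup C_i$, and suppose that $R$ is not modular in $F$. We claim that $R$
has a presentation for which one contraction in $F$ adds all the points
\begin{equation}\label{eq:added}
 y_1-cw,\ \dots,\ y_m-cw,\qquad\text{for some }c\notin N_m .
\end{equation}

A brick of $F$ covering $R$ is Ish. By Lemma~\ref{lem:ish}(1), it has a
spanning clique on $x_1,\dots,x_n,u$, $n\ge4$, where the clique on the $x_j$
spans $R$. Let $\Xi$ be the set of $\xi\in x_1+\sn R$ such that $u-\xi$ is in
the span of a set $Z\subseteq F$ skew to $R$. It contains the $x_j$.

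\emph{Step 1: each point $p$ that a contraction in $F$ adds to $R$ is a
difference of two members of $\Xi$, up to a scalar.}
We have $p=\sum_{z\in Z_0}\lambda_zz$, where $Z_0$ is minimally dependent
modulo $\sn R$ and all $\lambda_z\ne0$. Put $x=u-x_1$. Choose
$Z_1\subseteq F$ minimal such that, modulo $\sn R$, the form $x$ is in the
span of $Z_0\cup Z_1$ but not of $Z_1$. Such sets exist because $F/R$ is
connected, and a minimal one is skew to $R\cup Z_0$. Write
$x\equiv\sum\mu_zz+v$ modulo $\sn R$, with $v\in\sn{Z_1}$. Then $\mu$ is not a
multiple of $\lambda$, so $\mu-t\lambda$ has a zero entry for two distinct
scalars $t$. For both, $\sum(\mu_z-t\lambda_z)z+v=u-\xi_t$ with
$\xi_t\in\Xi$. The two $\xi_t$ differ by a nonzero multiple of $p$.

\emph{Step 2: the position of $\xi\in\Xi\setminus\{x_1,\dots,x_n\}$.}
Take $Z$ minimal. Contracting all but one element of $Z$ gives a minor
containing $u-\xi$ and the clique on $x_1,\dots,x_n,u$. By
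Lemma~\ref{lem:lean}(4), $\xi$ is on the affine line through two vertices,
say $x_1$ and $x_2$. Contracting all of $Z$ gives a minor containing $R$ and
all $\xi-x_j$. In any lean matroid containing these points,
\begin{equation}\label{eq:wide}
 \text{every wide line }[x_j,x_k,x_l]\text{ contains }x_1-x_2 .
\end{equation}
Indeed, for $j,k>2$ the legs $[x_j,x_k,x_1]$, $[x_j,x_k,x_2]$,
$[x_j,x_k,\xi]$ are coplanar. Apply Lemma~\ref{lem:lean}(1), after
contracting $x_l-x_1$ if $l>2$. Every element of $R$ is on a line
$[x_j,x_k,x_l]$ by Lemma~\ref{lem:lean}(4). So, as in
Lemma~\ref{lem:clique}, a translation of the vertices gives a presentation of
$R$ with $x_1=0$, $x_2=w$ and $\xi=cw$.

If $c\notin N_m$ for some $\xi$, the claim holds. Otherwise all $\xi-x_j$ are
in $R$. Moreover, if such a $\xi$ exists then $s_m\ge3$, so the pivot is
unique and all such $\xi$ are multiples of $w$. Thus all nonzero differences
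in $\Xi$ lie in $R$, contrary to Step 1. This proves the claim.

\emph{Step 3: the claim cannot hold on both sides.}
Suppose that it does, with pivots $w$ and $w'$. If $R$ has two wide lines,
then $w=w'$. Otherwise each long line of $R$ is a line $[x_j,x_k,x_l]$ of the
clique used on the first side. In the minor of Lemma~\ref{lem:cover}, the
$m\ge2$ legs of $R$ at $w'$ become wide, so \eqref{eq:wide} again gives
$w=w'$. Presentations with the same pivot differ only by reindexing and a
substitution $y_i\mapsto\lambda y_i+\mu w$. So both sides add points
\eqref{eq:added} in one presentation, possibly with different $c$.

By Saito's criterion, $\bar D(R)$ has the basis $\theta_0,\dots,\theta_m$,
where (compare \cite{AST})
\[
 \theta_l=\sum_{i\ge l}f_l(y_i)\,\partial_{y_i},\qquad
 f_l(y)=\prod_{a\in N_l}(y-aw)\prod_{h<l}(y-y_h)\qquad(1\le l\le m).
\]
Let $j$ be least with $N_j=N_m$. If $\sum g_l\theta_l$ is logarithmic along
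$y_j-cw$, then
\[
 \sum_{l=1}^{j}g_l\,f_l(cw)\equiv0\pmod{y_j-cw}.
\]
For $l<j$, the polynomial $f_l(cw)$ is divisible by $w^{s_m+1}$. Since
$c\notin N_m$, the polynomial $f_j(cw)$ is not, and it does not involve
$y_j$. Hence $g_j$ has no constant term. So the coefficient of $\theta_j$
vanishes on the images of both sides in $G(R)$, contrary to
Lemma~\ref{lem:cover}.
\end{proof}

Call $M$ \emph{indecomposable} if $E$ is not covered by two proper flats that
meet in at most one point. By (A4), this means that $M$ is not a nontrivial
direct sum or parallel connection.

\begin{proposition}\label{prop:hyperplane}
If $M$ is nonempty, indecomposable and different from $\AG$, then it has a
modular hyperplane.
\end{proposition}

\begin{proof}
Use induction on the rank. We may assume that $M$ is not Ish. By
Proposition~\ref{prop:split} and Lemma~\ref{lem:modular}, $E$ is covered by
proper flats $F_1,F_2$ such that $R=F_1\cap F_2$ is round and modular in
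$F_1$. Choose $F_1$ minimal, and then $R$ maximal. We have $\rk R\ge2$. By
(A4), $X\cup F_2$ is a flat whenever $X$ is a flat with
$R\subseteq X\subseteq F_1$.

The flat $F_1$ is indecomposable. Otherwise $R$ would lie on one side of a
decomposition, and adding $F_2$ to that side would decompose $M$. Also
$F_1\ne\AG$, since $R$ is modular in it. So $F_1$ has a modular hyperplane
$H$. If $R\subseteq H$, then $H\cup F_2$ is a modular hyperplane of $M$.

Otherwise $R$ lies in the Ish flat $B=\cl(F_1\setminus H)$. We have $R\ne B$,
as otherwise the pair $(H,F_2)$ would contradict minimality. Both $R$ and
$B\cap H$ are modular in $B$. So in some presentation $R=B_Y$, where
$N_i=N_m$ for some $i\in Y$ and $N_k=N_m$ for all $k\notin Y$. This follows
from Lemma~\ref{lem:ish}(4) if $B$ has a wide line, and is clear if $B$ is a
clique. Choose $k\notin Y$ and put $A=B_{Y\cup\{k\}}$. Then
$|A\setminus R|=s_m+|Y|$.

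We claim that $A$ is modular in $F_1$. Suppose that contracting $Z$ adds a
point $p$ to $A$. Since $R$ is modular, $p\notin\sn R$. For
$x\in A\setminus R$, the set $Z\cup x$ is skew to $R$, so the line through
$p$ and $x$ contains an element of $R$. Thus $R$ is a modular hyperplane of
the minor $A\cup p$. This minor is free by (A5), and Ish by
Lemma~\ref{lem:clique}. By Lemma~\ref{lem:ish}(4), or directly for a clique,
it has at most $s_m+|Y|$ points outside $R$. This contradiction proves the
claim.

By maximality of $R$, the flat $A\cup F_2$ is not proper. Hence $A=F_1$, and
$F_2$ is a modular hyperplane of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (1) $\Rightarrow$ (3) by induction on the rank, the case of rank at
most one being trivial. If $M$ is decomposable, apply (A1) and induction to
the two parts. If $M=\AG$, use (A6). Otherwise $M$ has a modular hyperplane
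$H$ by Proposition~\ref{prop:hyperplane}. The flat $B=\cl(E\setminus H)$ is
some $I(s_1,\dots,s_m)$ by Lemma~\ref{lem:clique}. Its modular hyperplane
$B\cap H$ is $I(s_1,\dots,s_{m-1})$, by Lemma~\ref{lem:ish}(4) or because $B$
is a line or a clique. So $M$ is a simplicial extension of $H$, to which
induction applies.

For (3) $\Rightarrow$ (2), note that a simplicial extension is made along a
round flat. That flat lies in one part of any direct sum or parallel
connection, and the part becomes a modular hyperplane of its extension.

For (2) $\Rightarrow$ (1), the parts are free by (A5) and (A6). Direct sums
preserve freeness. For a parallel connection at $w$ we have
$D_E=S\theta_0\oplus\{\theta\in D_E:\theta(w)=0\}$. After essentialization,
the second summand is the direct sum of the corresponding modules of the two
parts, with scalars extended to $S$. Hence it is free.
\end{proof}

\section{Consequences and examples}\label{sec:cons}

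\begin{corollary}\label{cor:kreg}
An arrangement whose matroid $M$ is near-regular, or $k$-regular for some
$k$, is free if and only if $M$ is built from supersolvable matroids by
direct sums and parallel connections. If $M$ is $3$-connected, the
arrangement is free if and only if $M$ is supersolvable.
\end{corollary}

\begin{proof}
The matroid is lean by Lemma~\ref{lem:classes}. It is representable over
$\mathbb R$, so it does not contain $\AG$.
\end{proof}

Terao's conjecture fails over some finite fields \cite{Tsujie26}. For lean
matroids it holds over every field, and the dependence on the field can be
described exactly.

\begin{corollary}\label{cor:terao}
Suppose that a lean matroid $M$ has a free realization over some field. Then
a realization over $\KK$ is nonfree if and only if $\chr\KK=3$ and $M$ has a
flat isomorphic to $\AG$. This statement and Theorem~\ref{thm:main} apply to
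all sixth-root-of-unity matroids, and to all ternary matroids realized in
characteristic two.
\end{corollary}

\begin{proof}
The parts in Theorem~\ref{thm:main}(2) are flats of $M$. Combine that theorem
with (A1), (A6) and Lemma~\ref{lem:classes}.
\end{proof}

\begin{remark}[Parallel connections are needed]
The equivalences of \cite[Theorem 1.1]{LW} do not extend verbatim to
near-regular matroids. The parallel connection of two copies of $I(3,2)$ at
their apexes is near-regular, and it is free with exponents $1,3,3,3,3$.
Suppose that it has a nice partition. The five parts have these sizes, and
they induce parts of sizes $1,3,3$ on each plane. So the apex is a singleton
in one of the planes. Present that plane with $N_2=\{0,1\}$ and
$N_1=\{0,1,c\}$. Every line meets exactly two parts. Hence $y_1,y_2$ share a
part, $y_1-w,y_2-w$ share another, and $y_1-cw$ can lie in neither. So there
is no nice partition, and the matroid is not supersolvable.
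\end{remark}

\begin{remark}[The excluded spikes]\label{rem:sharp}
The ternary matroid $F_7^-$ is $3$-connected and free with exponents
$1,3,3$, and it has no modular line. So Theorem~\ref{thm:main} fails for any
class containing it, which makes our ternary class maximal. Moreover, the
hypothesis on minors cannot be replaced by the same hypothesis on flats of
bounded rank. For $r\ge3$, DiPasquale \cite[Example 1.4]{DiP} showed that the
real arrangement defined by
\[
 x_0\prod_{i=1}^{r}(x_i^2-x_0^2)\cdot(x_1-x_2)\cdots(x_{r-1}-x_r)(x_r+x_1)
\]
is free. Its proper flats are all graphic, so condition (3) would make the
whole matroid graphic. But contracting $x_2-x_3,\dots,x_{r-1}-x_r$ gives
$F_7^-$.
\end{remark}

\end{document}
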